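\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}

\title{Largest Automorphism Groups of Smooth Hypersurfaces in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth hypersurface of degree $d\geq 3$ in $\PP^{n-1}$ has a finite group of linear automorphisms. The hypersurfaces for which this group is largest are known over $\CC$, and Yang, Yu and Zhu asked for them in characteristic $p$. We study the question by converting invariant forms into equivariant maps. When $p\nmid d(d-1)(d-2)$, we show that every smooth hypersurface lifts to characteristic $0$ together with its whole linear automorphism group, even if $p$ divides the order of that group. Then, for every $p$, we bound the order by that of $\PGU_n(d-1)$, with equality only for the Hermitian hypersurface. This answers the question whenever $d-1$ is a power of $p$ and, outside six pairs $(n,d)$, whenever $p\nmid d(d-1)(d-2)$.
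\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a $k$-vector space $V$ of dimension $n$. Let $X\subset \PP(V)=\PP^{n-1}$ be a smooth hypersurface of degree $d$. Our standing assumptions are $n\geq 3$ and $d\geq 3$. The stabilizer of $X$ in $\PGL(V)$ is the \emph{linear automorphism group} $\Lin(X)$, which we regard as an abstract group. It is finite, and it equals $\Aut(X)$ unless $(n,d)$ is $(3,3)$ or $(4,4)$; see \cite{MM, Poonen}.

The basic example is the Fermat hypersurface
$$x_1^d+\dots+x_n^d=0 \qquad (p\nmid d),$$
which has $n!\,d^{n-1}$ monomial automorphisms. If $d-1$ is a power of $p$, it is called \emph{Hermitian}, and it carries the much larger group $\PGU_n(d-1)$. This article is about two questions.
\begin{enumerate}
\item Given $n$, $d$ and $p$, which smooth hypersurfaces have the most automorphisms?
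\item For which $p$ can a smooth hypersurface have symmetries that do not come from characteristic $0$?
\end{enumerate}
The first was posed by Yang--Yu--Zhu \cite[Question 1.3]{YYZ}.

\begin{notation}
We put $q=d-1$ and
$$B=q^{\binom n2}\prod_{i=2}^n\bigl(q^i-(-1)^i\bigr).$$
When $q$ is a prime power, $B=|\PGU_n(q)|$. We also put
$$\mathcal{E}=\{(3,4),(3,6),(4,6),(4,12),(6,6),(6,12)\}.$$
We write $v_\ell$ for the $\ell$-adic valuation. If $p=0$, then $p$ divides no positive integer.
\end{notation}

\begin{thm}\label{thm_max}
Let $p>0$ and $(n,d)\neq(3,3),(4,4)$. Among smooth hypersurfaces of degree $d$ in $\PP^{n-1}$, the maximum of $|\Aut(X)|$ is as follows.
\begin{enumerate}
\item If $d-1$ is a power of $p$, the maximum is $|\PGU_n(d-1)|$.
\item If $p\nmid d(d-1)(d-2)$ and $(n,d)\notin\mathcal{E}$, the maximum is $n!\,d^{n-1}$.
\end{enumerate}
In both cases, the Fermat hypersurface is the only one attaining the maximum, up to projective equivalence.
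\end{thm}

We first recall what was known. Over $\CC$, Howard--Sommese \cite{HS} bounded $|\Aut(X)|$ by a constant, depending on $n$, times $d^{n-1}$. The exact answer was found by Yang--Yu--Zhu and, independently, by Esser--Li \cite{EL}.

\begin{prop}[{\cite[Theorem 1.1]{YYZ}}]\label{prop_complex}
Let $k=\CC$, and suppose that $(n,d)\notin\mathcal{E}\cup\{(3,3),(4,4)\}$. Then $|\Aut(X)|\leq n!\,d^{n-1}$, with equality only for the Fermat hypersurface.
\end{prop}

Still over $\CC$, Gorinov \cite{Gor05} and Gorinov--Konovalov \cite{GK} showed by topological methods that $|\Lin(X)|$ divides $B$. In characteristic $p$, Gorinov \cite{Gor13} obtained divisibility theorems of this kind for the prime-to-$p$ part of the order only. Sharp results that include the $p$-part were available in low dimension. For plane curves of degree at least $4$, Theorem \ref{thm_max}(1) follows from Stichtenoth's theorem \cite{Sti}. For cubic surfaces, Dolgachev--Duncan \cite{DD} classified the automorphism groups in all characteristics and decided which ones lift.

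The next two theorems control the $p$-part in every dimension, and together they imply Theorem \ref{thm_max}.

\begin{thm}\label{thm_lift}
Suppose that $p>0$ and $p\nmid d(d-1)(d-2)$. Then there is a smooth hypersurface over the ring of Witt vectors of $k$, with special fiber $X$, to which the action of $\Lin(X)$ lifts as an action by projective linear transformations.
\end{thm}

Thus, for these primes, any group that occurs in characteristic $p$ also acts on a smooth complex hypersurface of the same degree and dimension. For cubics and quartics, this covers all $p\geq5$.

\begin{thm}\label{thm_bound}
Let $p\geq 0$ be arbitrary.
\begin{enumerate}
\item We have $|\Lin(X)|\leq B$.
\item If $p\nmid d(d-2)$, then $|\Lin(X)|$ divides $B$.
\item We have $|\Lin(X)|=B$ if and only if $d-1$ is a power of $p$ and $X$ is projectively equivalent to the Fermat hypersurface.
\end{enumerate}
\end{thm}

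In particular, when $d-1$ is a prime power, $B$ is the exact maximum over all algebraically closed fields.

Our approach comes from the work of Cai--Hutz--Mayer--Weinreich \cite{CHMW} on dynamical systems of $\PP^1$. Following Klein and Doyle--McMullen \cite{DM}, they pass between invariant binary forms and equivariant self-maps. They show that this correspondence survives for groups of order divisible by $p$, as long as the degree avoids a bad residue class. They combine it with a congruence of Faber--Manes--Viray \cite{FMV}: a rational map with an automorphism of order $p$ has degree $0$ or $1$ modulo $p$. We apply the same idea to the equation of $X$. Its gradient is an equivariant map $V\to V^*$ of degree $d-1$, and the residues of $d$ modulo $p$ determine what this map says about a Sylow $p$-subgroup. Theorem \ref{thm_perm} is the form that the congruence takes in higher dimension.

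We do not answer the question of Yang--Yu--Zhu in every case. If $(n,d)\in\mathcal{E}$ and $p\nmid d(d-1)(d-2)$, we prove only that the complex maximum is an upper bound. If $p\mid d(d-1)(d-2)$ and $d-1$ is not a power of $p$, we prove only the strict bound $|\Lin(X)|<B$ and the refinements listed in the Appendix. The complex bound can fail in this range. For $d$ a power of $p$, the smooth curve $y^d-yz^{d-1}=x^{d-1}z$ has the automorphisms
$$[x:y:z]\mapsto[\gamma x:\gamma^{d-1}y+\beta z:z],\qquad \beta\in\FF_d,\quad \gamma^{d-1}\in\FF_d^\times.$$
There are $d(d-1)^2$ of these, which exceeds $6d^2$ once $d\geq 8$.

\begin{question}
What is the exact maximum in the remaining cases? Does $|\Lin(X)|$ divide $B$ also when $p\mid d(d-2)$?
\end{question}

Section \ref{sect_lift} proves Theorem \ref{thm_lift} and Theorem \ref{thm_max}(2). Section \ref{sect_bound} proves the first two parts of Theorem \ref{thm_bound}, treating $p$-regular subgroups first and $p$-irregular ones afterwards. Section \ref{sect_equality} analyzes the case of equality and proves Theorem \ref{thm_max}(1).

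\section{Lifting}\label{sect_lift}

As in \cite{CHMW}, a finite group is \emph{$p$-regular} if its order is prime to $p$, and \emph{$p$-irregular} otherwise. For a $p$-regular group, lifting is easy: the representation lifts, and an invariant form lifts by averaging. Both steps can fail for a $p$-irregular group, but both work for a group that permutes a basis. So the following theorem is the main point. We call a polynomial map $T$ between vector spaces \emph{nondegenerate of degree $q$} if it is homogeneous of degree $q$ and $T^{-1}(0)=\{0\}$.

\begin{thm}\label{thm_perm}
Let $p>0$, let $P$ be a finite $p$-group, and let $V$ be any finite-dimensional $kP$-module. Suppose that there is a $P$-equivariant map $F\colon V\to V$ that is nondegenerate of degree $q$, where $p\nmid q(q-1)$. Then $P$ permutes a basis of $V$.
\end{thm}

For $\dim V=2$, this recovers the congruence of \cite{FMV}.

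\subsection{Preliminaries}
Let $\Phi$ be an equation for $X$, and set
$$G=\{g\in\GL(V):\Phi\circ g=\Phi\}.$$
The map $G\to\Lin(X)$ is onto with kernel $\mu_d(k)$. Hence $|G|=d'|\Lin(X)|$, where $d'$ is the prime-to-$p$ part of $d$. When $p>0$, we fix a Sylow $p$-subgroup $P$ of $G$. Its order is the $p$-part of $|\Lin(X)|$.

The gradient $A=\nabla\Phi\colon V\to V^*$ is homogeneous of degree $q$. It satisfies
$$A(gx)=A(x)\circ g^{-1}\quad(g\in G),\qquad \langle A(x),x\rangle=d\cdot\Phi(x).$$
Smoothness says that $A$ and $\Phi$ have no common zero besides $0$. So $A$ is nondegenerate if $p\nmid d$.

In characteristic $p$, a $p$-group fixes a nonzero vector in every nonzero module. A transitive permutation module of a $p$-group has a one-dimensional fixed space, so it is indecomposable. By Krull--Schmidt, a direct summand of a permutation module of a $p$-group is again a permutation module.

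\begin{lem}\label{lem_sep}
Let $T\colon N\to N'$ be nondegenerate of degree $q$, where $p\nmid q$. Then the derivative $DT_v$ is injective for some $v\in N$.
\end{lem}

\begin{proof}
The image of $T$ is a closed cone of dimension $m=\dim N$. Choose a linear map $N'\to k^m$ whose kernel meets this cone only at $0$. The composite $N\to k^m$ is a finite morphism of degree $q^m$. This number is prime to $p$, so the composite is separable, hence generically \'etale.
\end{proof}

\subsection{From invariant forms to equivariant maps}
For binary forms, the area form identifies $V^*$ with $V$ and turns the gradient into Klein's map $(-\Phi_y,\Phi_x)$. In more variables, a Hessian can play the role of the area form.

\begin{prop}\label{prop_hessian}
Suppose that $p>0$ and $p\nmid d(d-1)$. Then there is a $P$-equivariant map $F\colon V\to V$ that is nondegenerate of degree $q$.
\end{prop}

\begin{proof}
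Apply Lemma \ref{lem_sep} to the restriction of $A$ to $V^P$. We obtain $v\in V^P$ such that $DA_v\colon V\to V^*$ is injective on $V^P$. Since $v$ is fixed, $DA_v$ is $P$-equivariant. Its kernel is a submodule with no nonzero fixed vector, so it is zero. Take $F=(DA_v)^{-1}\circ A$.
\end{proof}

\subsection{From equivariant maps to permutation modules}

\begin{proof}[Proof of Theorem \ref{thm_perm}]
We use induction on $|P|$. Let $M$ be an indecomposable summand of $V$ with $\dim M>1$. We will show that $M$ is induced from a module $M'$ of a proper subgroup $P'$. This suffices. Indeed, $M'$ is a summand of $V|_{P'}$, so it is a permutation module by induction, and then so is $M$.

Let $E=\End_P(V)$, and let $e\in E$ be a projection onto $M$. The ring $eEe=\End_P(M)$ is local with residue field $k$. Choose a nonzero $x\in M^P$ that is killed by its radical, and put
$$N=Ex\subseteq V^P.$$
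Then $eN=eEex=kx$.

For $v\in V^P$, we have $DF_v\in E$, and Euler's formula gives $qF(v)=DF_v(v)$. Hence $F(N)\subseteq N$. By Lemma \ref{lem_sep}, we may fix $v\in N$ such that $L=DF_v$ is bijective on $N$. Let $\psi\in E$ be a polynomial in $L$ such that $\psi L$ is the identity on $N$. Define
$$\beta(y,z)=\frac{1}{q-1}(\partial_y\partial_zF)(v)\qquad(y,z\in V).$$
The map $\beta$ is bilinear and $P$-equivariant. Euler's formula for $\partial_zF$ gives $\beta(v,z)=Lz$.

We first show that $M^P=kx$. If $z\in V^P$, then $\beta(\,\cdot\,,z)\in E$, so $Lz=\beta(v,z)\in Ev\subseteq N$. Thus $L(V^P)\subseteq N$. The element $\theta=e\psi Le$ of $eEe$ fixes $x$. It is therefore not nilpotent, so it is an automorphism of $M$. But $\theta(M^P)\subseteq e\psi N\subseteq eN=kx$, which proves the claim.

Since $\dim M>1$, the group $P$ fixes a nonzero vector of $M/kx$. So there are $u\in M\smallsetminus kx$ and a homomorphism $\chi\colon P\to k^+$ with
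$$gu=u+\chi(g)x\qquad(g\in P).$$
We have $\chi\neq0$, because $u\notin M^P$. Write $v=\phi x$ with $\phi\in E$, so that $g\phi u=\phi u+\chi(g)v$. Define a linear map $C\colon M\to M$ by
$$Cz=\theta^{-1}e\psi\,\beta(\phi u,z).$$
For $g\in P$ and $z\in M$, we compute
$$gCg^{-1}z=\theta^{-1}e\psi\,\beta(g\phi u,z)=Cz+\chi(g)\,\theta^{-1}e\psi Lz=Cz+\chi(g)z.$$
Therefore $g$ carries the generalized eigenspace $M_\lambda$ of $C$ onto $M_{\lambda-\chi(g)}$. As $M$ is indecomposable, $P$ permutes the nonzero spaces $M_\lambda$ transitively. The stabilizer of each is $\ker\chi$, so $M$ is induced from $\ker\chi\neq P$.
\end{proof}

\subsection{Proofs}
The lifting of summands of permutation modules used below is due to Scott \cite{Scott}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{thm_lift}]
By Proposition \ref{prop_hessian} and Theorem \ref{thm_perm}, $V|_P$ is a permutation module. Since $[G:P]$ is invertible in $k$, the $G$-module $V$ is a summand of the module induced from $V|_P$. So $V$ is the image of a $G$-equivariant idempotent $\pi$ on $k\Omega$, for some finite $G$-set $\Omega$.

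Let $R$ be the ring of Witt vectors of $k$. The algebras $\End_G(R\Omega)$ and $\End_G(k\Omega)$ have bases indexed by the orbits of $G$ on $\Omega\times\Omega$, so the second is the reduction of the first. Since $R$ is complete, $\pi$ lifts to an idempotent. Its image $\tilde V$ is a free $R$-module with a $G$-action, and $\tilde V$ reduces to $V$.

The invariant form $\Phi\circ\pi$ on $k\Omega$ is a linear combination of orbit sums of monomials. Lifting the coefficients gives an invariant form on $R\Omega$. Its restriction $\tilde\Phi$ to $\tilde V$ reduces to $\Phi$. The hypersurface $\tilde\Phi=0$ is smooth over $R$, because its nonsmooth locus is proper over $R$ and misses the special fiber.

Finally, $p\nmid d$, so $\tilde V$ splits into eigenspaces for the subgroup $\mu_d(k)\subset G$. Only one character occurs in $V$, so this subgroup acts on $\tilde V$ by scalars. Hence $\Lin(X)=G/\mu_d(k)$ acts on the lifted hypersurface, compatibly with its action on $X$.
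\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max} part (2)]
The coefficients of $\tilde\Phi$ and the matrices of $G$ generate a field that embeds in $\CC$. So $\Aut(X)=\Lin(X)$ acts faithfully on a smooth complex hypersurface $X_\CC$ of the same degree and dimension. Proposition \ref{prop_complex} gives $|\Aut(X)|\leq n!\,d^{n-1}$, and the Fermat hypersurface over $k$ attains this value.

Suppose that $X$ attains it. Then $X_\CC$ is the Fermat hypersurface and $G$ is the full group of the Fermat form. In particular, $G$ contains a subgroup $D\cong(\mathbb{Z}/d)^n$ whose $n$ characters on $\tilde V$ are a basis of the character group of $D$. Since $p\nmid d$, the same is true on $V$. In an eigenbasis, the only $D$-invariant monomials of degree $d$ are the $x_i^d$. So $\Phi$ is diagonal, and $X$ is equivalent to the Fermat hypersurface.
\end{proof}

\section{Bounding the order}\label{sect_bound}

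The bounds of \cite{HS,YYZ,EL} rest on Jordan's theorem and its refinements. That theorem is false in characteristic $p$, and we proceed differently.
\begin{itemize}
\item Sylow subgroups for primes other than $p$ are bounded by the degrees of their invariants.
\item If $p\mid d-1$, we bound $P$ by B\'ezout's theorem, after a change of variables that lowers the degree of the equations.
\item If $p\mid d-2$ and $p$ is odd, we count solutions of an equation built from the map of Proposition \ref{prop_hessian}.
\item If $p\mid d$, the gradient has zeros, and we use them to bound all of $G$ at once.
\end{itemize}

B\'ezout's theorem was applied to automorphism groups by Szab\'o \cite{Szabo}, among others. We use the following standard form; compare \cite[Example 12.3.1]{Fulton}.

\begin{lem}\label{lem_bezout}
For a closed subset $Y$ of an affine space and an integer $a\geq1$, let
$$\delta_a(Y)=\sum_i a^{\dim Y_i}\deg Y_i,$$
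summed over the irreducible components of $Y$. If $Y'$ is cut out of $Y$ by polynomials of degree at most $a$, then $\delta_a(Y')\leq\delta_a(Y)$.
\end{lem}

\begin{proof}
Impose the equations one at a time. Each component $Y_i$ either survives or is replaced by components of dimension $\dim Y_i-1$ and total degree at most $a\deg Y_i$.
\end{proof}

We also dispose of plane cubics here. For a suitable origin $o$, we have $\Lin(X)=X[3](k)\rtimes\Aut(X,o)$. Its order is at most $9\cdot24=216=B$. Equality holds exactly when $p=2$ and $j(X)=0$, that is, for the Fermat cubic in characteristic $2$. So parts (1) and (3) of Theorem \ref{thm_bound} hold for $(n,d)=(3,3)$.

\subsection{$p$-regular subgroups}
The first lemma is in the spirit of Springer's comparison of eigenspaces with degrees of invariants \cite{Springer}.

\begin{lem}\label{lem_springer}
Let $\ell\neq p$ be prime, and let $H\subset\GL(V)$ be a finite $\ell$-group. For $c\geq1$, let $m_c$ be the largest dimension of an eigenspace of an element of $H$ for an eigenvalue of order $\ell^c$, with $m_c=0$ if there is none. Then $v_\ell(|H|)\leq\sum_cm_c$.
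\end{lem}

\begin{proof}
Taking $\ell$-th powers shows that $m_1\geq m_2\geq\cdots$. For $1\leq j\leq n$, put $c_j=\#\{c:m_c\geq j\}$. We construct homogeneous invariants $h_n,\dots,h_1$ with $v_\ell(\deg h_j)=c_j$, such that $h_n,\dots,h_{j+1}$ define a set of pure dimension $j$.

Suppose that $h_n,\dots,h_{j+1}$ are given. Since $m_{c_j+1}<j$, each component of their zero set contains a nonzero vector lying in no eigenspace for an eigenvalue of order $\ell^{c_j+1}$. Choose one in each component. Let $Y$ be the union of the lines through these vectors and their $H$-translates. The stabilizer of each line acts on it by $\ell^{c_j}$-th roots of unity. So, for any multiple $a$ of $\ell^{c_j}$, there is an $H$-invariant function on $Y$ that is homogeneous of degree $a$ and vanishes only at $0$. Take $a$ large with $v_\ell(a)=c_j$. Then this function extends to a form of degree $a$, and we let $h_j$ be the average of that form over $H$.

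Now $k(h_1,\dots,h_n)\subseteq k(V)^H\subseteq k(V)$, and the whole extension has degree $\prod\deg h_j$. So $|H|$ divides this product, whose valuation is $\sum_jc_j=\sum_cm_c$.
\end{proof}

Let $t(\ell^c)$ be the number of distinct residues of $1,-q,(-q)^2,\dots$ modulo $\ell^c$. The relation between eigenvalues in the next proof also underlies \cite{GAL}.

\begin{prop}\label{prop_tame}
For each prime $\ell\neq p$, we have
$$v_\ell(|\Lin(X)|)\leq v_\ell(B)-(n-2)v_\ell(q).$$
Suppose that equality holds, that $\ell\nmid q$, and that $t(\ell^c)\leq n$. Then there are $g\in G$ and $\mu$ of order $\ell^c$ such that every $\mu^{(-q)^i}$ is an eigenvalue of $g$.
\end{prop}

\begin{proof}
Let $g\in G$ have $\mu$-eigenspace $V_\mu$. We claim that
\begin{equation}\label{eq_eigen}
\dim V_\mu\leq\dim V_{\mu^{-q}}.
\end{equation}
If $\mu^d=1$, then $\mu^{-q}=\mu$. Otherwise $\Phi$ vanishes on $V_\mu$, so $A$ is nondegenerate on $V_\mu$. It maps $V_\mu$ into the $\mu^q$-eigenspace in $V^*$, which has the same dimension as $V_{\mu^{-q}}$. This proves \eqref{eq_eigen}.

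Apply Lemma \ref{lem_springer} to a Sylow $\ell$-subgroup of $G$. Iterating \eqref{eq_eigen} gives $m_c\leq\lfloor n/t(\ell^c)\rfloor$. If $\ell\nmid q$, then $t(\ell^c)$ is the order of $-q$ modulo $\ell^c$, so
$$v_\ell(|G|)\leq\sum_{c\geq1}\left\lfloor\frac n{t(\ell^c)}\right\rfloor=\sum_{i=1}^nv_\ell\bigl((-q)^i-1\bigr)=v_\ell(dB).$$
This is the desired inequality. Equality forces $m_c=\lfloor n/t(\ell^c)\rfloor$ for every $c$, and with \eqref{eq_eigen} this gives the last assertion.

If $a=v_\ell(q)>0$, then $t(\ell^c)=\lceil c/a\rceil+1$. Since $\lfloor n/j\rfloor\leq n-j$ for $2\leq j<n$, we get
$$v_\ell(|G|)\leq a\sum_{j=2}^n\left\lfloor\frac nj\right\rfloor\leq a\left(\binom n2-(n-2)\right)=v_\ell(B)-(n-2)a.\qedhere$$
\end{proof}

\subsection{$p$-irregular subgroups}

\subsubsection{The case $p\mid d-1$}
Choose a basis $e_1,\dots,e_n$ in which $P$ lies in the upper unitriangular group $U$. Let $\mathfrak u$ be the space of strictly upper triangular matrices. Let $r$ be the $p$-part of $q$, and fix $\zeta\neq1$ with $\zeta^{r+1}=1$. We use the Cayley transform
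$$\kappa\colon\mathfrak u\to U,\qquad\kappa(Y)=(1+Y)(1+\zeta Y)^{-1}.$$
It is a bijection, with inverse $g\mapsto(\zeta g-1)^{-1}(1-g)$.

\begin{prop}\label{prop_q}
Suppose that $p\mid q$. Then $\kappa^{-1}(P)$ lies in a finite subset of $\mathfrak u$ defined by polynomials of degree at most $r$. Consequently, $|P|\leq r^{\binom n2}$.
\end{prop}

\begin{proof}
For $v\in V^P$, let $\Phi_v(x)$ be the part of $\Phi(v+x)$ of degree $r+1$ in $x$. It is $P$-invariant. Comparing coefficients of $t^r$ in $A(v+tv)=(1+t)^qA(v)$ gives
\begin{equation}\label{eq_polar}
\nabla\Phi_v(v)=\binom qrA(v).
\end{equation}
By Lucas's theorem, $\binom qr\equiv q/r\not\equiv0\pmod p$. So \eqref{eq_polar} is nonzero whenever $v\neq0$.

Let $S\subseteq U$ be the closed subgroup that fixes every $v\in V^P$ and every $\Phi_v$. It contains $P$. We claim that $S$ is finite. If not, the last nontrivial term of $S^0,[S,S^0],[S,[S,S^0]],\dots$ is connected and central in $S$. It contains a subgroup isomorphic to $\mathbb{G}_a$, say
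$$\rho(t)=\sum_{i=0}^mt^iE_i,\qquad m\geq1,\quad E_m\neq0.$$
The matrix $E_m$ commutes with $P$, so its image contains a nonzero vector $v=E_mx$ of $V^P$. We have
$$\nabla\Phi_v(\rho(t)x)=\nabla\Phi_v(x)\circ\rho(-t).$$
On the left, the coefficient of $t^{mr}$ is $\nabla\Phi_v(v)\neq0$. The right side has degree at most $m<mr$ in $t$. This contradiction proves the claim.

A matrix $\kappa(Y)$ lies in $S$ if and only if, for all $v\in V^P$,
$$Yv=0\qquad\text{and}\qquad\Phi_v(x+Yx)=\Phi_v(x+\zeta Yx)\text{ identically in }x.$$
The terms of degree $r+1$ in $Y$ cancel, since $\zeta^{r+1}=1$. So $\kappa^{-1}(S)$ is defined by polynomials of degree at most $r$, and Lemma \ref{lem_bezout} applies.
\end{proof}

\subsubsection{The case $p\mid d-2$, with $p$ odd}

\begin{prop}\label{prop_qone}
Suppose that $p$ is odd and $p\mid d-2$. Then $|\Lin(X)|<B$.
\end{prop}

\begin{proof}
Let $F$ be as in Proposition \ref{prop_hessian}, and put $T(x)=F(x)-x$. Let $H$ be a nontrivial subgroup of $P$, and put $W=V^H$ and $w=\dim W$. Then $1\leq w<n$ and $T(W)\subseteq W$. Since $F$ is nondegenerate, every fiber of $T$ has length $q^n$, and every fiber of $T|_W\colon W\to W$ has length $q^w$.

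The map $T$ is \'etale at $0$, so it is \'etale at the points of a dense open subset of $W$. For general $y\in W$, the fiber $T^{-1}(y)$ therefore has exactly $q^w$ points in $W$, all reduced. The rest of the fiber is $H$-stable of length $q^n-q^w$. Multiplicities are constant on orbits, so there is $u\notin W$ whose orbit satisfies
$$v_p([H:H_u])\leq v_p(q^{n-w}-1).$$
The stabilizer $H_u$ has a larger fixed space than $H$. Starting from $H=P$ and repeating until the group is trivial, we find
$$v_p(|P|)\leq\sum_{m=1}^{n-1}v_p(q^m-1)=(n-1)b+v_p((n-1)!),\qquad b=v_p(q-1)\geq1.$$
The factors of $B$ with $i$ even give $v_p(B)\geq\lfloor n/2\rfloor b$. Also, $v_p((n-1)!)\leq\lfloor(n-2)/2\rfloor$ because $p$ is odd. Hence $v_p(|P|)\leq v_p(B)+(n-2)b$. Combining this with Proposition \ref{prop_tame}, we obtain $|\Lin(X)|\leq B\,(p^b/q)^{n-2}<B$.
\end{proof}

\subsubsection{The case $p\mid d$}
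Here we need a result of Benoist \cite[Th\'eor\`eme 3.1]{Benoist}: if $(n,d)\neq(3,3)$, then no nonzero vector field on $\PP^{n-1}$ is tangent to $X$. In particular,
\begin{equation}\label{eq_syzygy}
\sum_{i,j}a_{ij}\,x_i\,\partial_j\Phi=0\quad\Longrightarrow\quad(a_{ij})\text{ is a scalar matrix.}
\end{equation}

\begin{prop}\label{prop_d}
Suppose that $p\mid d$ and $(n,d)\neq(3,3)$. Then
$$|\Lin(X)|\leq(3/4)^{n-1}q^{n^2-1}<B.$$
\end{prop}

\begin{proof}
Let $Z\subset\PP(V)$ be the set of zeros of $A$. It misses $X$, so it is finite. It is not empty: otherwise the partial derivatives of $\Phi$ would be a regular sequence of forms of degree $q\geq2$, and they could not satisfy the linear relation $\sum x_i\partial_i\Phi=0$.

Let $W\subseteq V$ be the span of $Z$, and put $w=\dim W$. By Lemma \ref{lem_bezout}, $|Z|\leq q^{w-1}$. The vectors $z$ with $[z]\in Z$ and $\Phi(z)=1$ form a $G$-stable set of size $d'|Z|$ that spans $W$. So the pointwise stabilizer $H$ of $W$ in $G$ satisfies
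\begin{equation}\label{eq_index}
[G:H]\leq(d'q^{w-1})^w.
\end{equation}
To bound $H$, we place it in the algebraic group
$$S=\{g\in\GL(V):g|_W=1,\ \nabla(\Phi\circ g)=\nabla\Phi\}.$$

\emph{Equations for $S$.} Let $J$ be the span of the partial derivatives of $\Phi$. By \eqref{eq_syzygy}, they are linearly independent. We claim that $S$ is defined in $\GL(V)$ by the conditions
$$g|_W=1,\qquad J\circ g\subseteq J,\qquad(\partial_z\Phi)\circ g=\partial_z\Phi\quad(z\in W),$$
which have degree at most $q$ in $g$. They are clearly necessary. Conversely, the second gives $\partial_i(\Phi\circ g)=\sum_ja_{ij}\partial_j\Phi$ for some scalars $a_{ij}$. Euler's formula for $\Phi\circ g$ and \eqref{eq_syzygy} then give $\nabla(\Phi\circ g)=\lambda\nabla\Phi$ for a scalar $\lambda$. The other two conditions force $\lambda=1$.

\emph{The identity component $S^0$ is unipotent.} Otherwise $S$ contains a nontrivial image of $\mathbb{G}_m$. Let $x\neq0$ be a weight vector whose weight $m\neq0$ has the largest absolute value. Since $A$ is $S$-equivariant, $A(x)$ has weight $qm$, which does not occur in $V^*$. So $A(x)=0$ and $x\in W$. This contradicts $m\neq0$.

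\emph{Counting.} Consider the flag of iterated fixed spaces of $S^0$ on $V/W$. It is stable under $S$. Let $c$ be the dimension of the unipotent radical of its stabilizer in $\GL(V/W)$. The image of $S^0$ lies in that radical, so
$$s:=\dim S\leq c+w(n-w).$$
The endomorphisms of $V$ that fix $W$ pointwise and preserve the flag form an affine space of dimension $n(n-w)-c$ containing $S$. The closure $\bar S$ is a union of components of a subset of this space defined in degree at most $q$. Lemma \ref{lem_bezout} gives $q^s\deg\bar S\leq q^{n(n-w)-c}$. The points of $H$ are isolated solutions in $\bar S$ of the equations $\Phi\circ g=\Phi$, which have degree $d$. Using the lemma again, and $d\leq q^2$, we get
$$|H|\leq d^s\deg\bar S\leq q^{n(n-w)}(d/q^2)^c(d/q)^{w(n-w)}\leq q^{n(n-w)}(d/q)^{w(n-w)}.$$
With \eqref{eq_index}, this yields
$$|\Lin(X)|=\frac{|G|}{d'}\leq q^{n^2-1}\left(\frac{d'}q\right)^{w-1}\left(\frac d{q^2}\right)^{w(n-w)}.$$
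Both fractions are at most $3/4$, since $d'\leq d/2$ and $q\geq2$. The two exponents add up to at least $n-1$. This proves the first inequality.

For the second, write $B=q^{n^2-1}\prod_{i=2}^n(1-(-q)^{-i})$. We have $(1+q^{-i})(1-q^{-i-1})>1$, so the factors with $i\geq3$ have product greater than $1$. Hence $B>\frac34q^{n^2-1}$.
\end{proof}

\subsection{Assembling the cases}

\begin{proof}[Proof of Theorem \ref{thm_bound} parts (1) and (2)]
If $p=0$, then $|\Lin(X)|$ divides $B/q^{n-2}$ by Proposition \ref{prop_tame}. By Theorem \ref{thm_lift}, the same holds whenever $p\nmid d(d-1)(d-2)$. If $p\mid q$, then Propositions \ref{prop_tame} and \ref{prop_q} show that $|\Lin(X)|$ divides $B/(q/r)^{n-2}$. This proves (2). If $p\mid d(d-2)$, then $|\Lin(X)|<B$, by Proposition \ref{prop_qone}, Proposition \ref{prop_d}, or the discussion of plane cubics.
\end{proof}

\section{The case of equality}\label{sect_equality}

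If $q$ is a power of $p$, then $\PGU_n(q)$ acts on the Fermat hypersurface, so the bound $B$ is attained. For the converse, assume that $|\Lin(X)|=B$ and $(n,d)\neq(3,3)$. The proof just given shows that $q=r$ is a power of $p$. Moreover, $|P|=q^{\binom n2}$, and equality holds in Proposition \ref{prop_tame} for every $\ell\neq p$.

By Proposition \ref{prop_q}, the set $\kappa^{-1}(P)$ lies in a set of at most $q^{\binom n2}$ points defined in degree at most $q$. So it is that set. No nonzero polynomial of degree less than $q$ vanishes on it, for otherwise Lemma \ref{lem_bezout} would give $|P|\leq(q-1)q^{\binom n2-1}$. We use this to replace $P$ by $U$ in small representations.

\begin{lem}\label{lem_dense}
Let $N$ be a finite-dimensional rational $U$-module on which each simple root subgroup acts by polynomials of degree less than $q$. Then $N^P=N^U$.
\end{lem}

\begin{proof}
Suppose that $y\in N^P\smallsetminus N^U$. Choose a $U$-stable complete flag $(N_i)$ of $N$. Let $i\geq1$ be least such that $gy-y\in N_i$ for all $g\in U$. Then $g\mapsto gy-y$ defines a nonzero homomorphism $\chi\colon U\to N_i/N_{i-1}\cong k$ that kills $P$. It also kills $[U,U]$, so $\chi(g)=\sum_j\chi_j(g_{j,j+1})$ with $\deg\chi_j<q$. Since $\kappa(Y)_{j,j+1}=(1-\zeta)Y_{j,j+1}$, the polynomial $\chi\circ\kappa$ is nonzero, has degree less than $q$, and vanishes on $\kappa^{-1}(P)$. This is impossible.
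\end{proof}

Let $V_j$ be the span of $e_1,\dots,e_j$. Applying the lemma to each $V/V_j$ shows that the $V_j$ are the only $P$-stable subspaces of $V$.

\begin{lem}\label{lem_xone}
The class $\bar\Phi$ of $\Phi$ in $k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q)$ does not involve $x_1$.
\end{lem}

\begin{proof}
The degree $d$ part of this ring is a $\GL(V)$-module with a basis of monomials whose exponents are less than $q$. By Lemma \ref{lem_dense}, $\bar\Phi$ is $U$-invariant. Suppose that its degree in $x_1$ is $a\geq1$, and let $h$ be the coefficient of $x_1^a$. For $j\geq2$, substitute $x_1\mapsto x_1+tx_j$ and take the coefficient of $t^a$. We obtain $x_j^ah=0$, so every monomial of $h$ is divisible by $x_j^{q-a}$. Hence
$$q+1\geq a+(n-1)(q-a).$$
This forces $n=3$ and $a=q-1$, and $h$ is a nonzero multiple of $x_2x_3$. The coefficient of $t$ in the substitution for $j=3$ gives $x_3\,\partial_1\bar\Phi=0$. But $x_3\,\partial_1\bar\Phi$ contains the monomial $x_1^{q-2}x_2x_3^2$, which is nonzero since $q>2$ when $n=3$.
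\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound} part (3) and Theorem \ref{thm_max} part (1)]
Let $K$ be the set of $v\in V$ such that $\Phi(x+tv)-\Phi(x)$ lies in the ideal $(x_1^q,\dots,x_n^q,t^q)$ of $k[x,t]$. This ideal is stable under linear substitutions, so $K$ is a $G$-stable subspace. By Lemma \ref{lem_xone}, it contains $e_1$. Let $V_j$ be the smallest nonzero $G$-stable subspace. Then $V_j\subseteq K$.

For $v\in V_j$, there is a linear form $\lambda(v)$ such that
$$\Phi(x+tv)=\Phi(x)+t\,\langle\lambda(v),x\rangle^q+t^q\langle A(v),x\rangle+t^{q+1}\Phi(v).$$
Differentiating in $x$ shows that $A$ is additive on $V_j$, and $A(cv)=c^qA(v)$. Since $\lambda(v)^q=\partial_v\Phi$, the map $\lambda$ is also additive, and $\lambda(c^qv)=c\lambda(v)$. Both maps are $G$-equivariant. Both are injective, because $A$ is nondegenerate and so has image in no hyperplane. Their images are $G$-stable subspaces of $V^*$ of dimension $j$, so both equal the annihilator of $V_{n-j}$.

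Thus $\lambda^{-1}\circ A$ is a $G$-equivariant bijection of $V_j$ that is semilinear for $c\mapsto c^{q^2}$. It follows that the set of eigenvalues of any $g\in G$ on $V_j$ is stable under $\mu\mapsto\mu^{q^2}$. The same is true on $V/V_{n-j}$, which is dual to $A(V_j)$.

Suppose that $j<n$. Then $V_{n-j}$ is nonzero and $G$-stable, so $j\leq n-j$. Let $m\geq3$ be whichever of $n$ and $n-1$ is odd. There is a prime power $\ell^c$, prime to $q$, modulo which $-q$ has order $m$. Indeed, for $(q,m)=(2,3)$ we take $9$. Otherwise, Zsigmondy's theorem \cite{Zsig} gives a prime modulo which $q$ has order $2m$, and we take that prime.

By Proposition \ref{prop_tame}, some $g\in G$ has $m$ distinct eigenvalues $\mu^{(-q)^i}$. Since $m$ is odd, they form a single orbit under $\mu\mapsto\mu^{q^2}$. Since $j\leq n/2<m$, none of them occurs on $V_j$ or on $V/V_{n-j}$. So they all occur on $V_{n-j}/V_j$, and $m\leq n-2j\leq n-2$. This is a contradiction.

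Therefore $j=n$, and $A$ is additive on all of $V$. Euler's formula gives
$$\Phi(x)=\langle A(x),x\rangle=\sum_{i,i'}a_{ii'}x_i^qx_{i'},$$
with $(a_{ii'})$ invertible. By the Lang--Steinberg theorem, every invertible matrix has the form ${}^{t}h^{(q)}h$, where $h^{(q)}$ is obtained by raising the entries of $h$ to the $q$-th power. So $\Phi$ is equivalent to the Fermat form; see also \cite{Beauville}. This proves Theorem \ref{thm_bound}(3). Theorem \ref{thm_max}(1) follows from parts (1) and (3) of that theorem, since $\Aut(X)=\Lin(X)$.
\end{proof}

\section*{Appendix}

Table \ref{tab} collects the results according to the prime $p>0$, for $(n,d)\neq(3,3),(4,4)$. Each prime belongs to exactly one row. As before, $q=d-1$ and $r$ is the $p$-part of $q$.

\begin{table}[h]
\centering
\begin{tabular}{l||l|l}
Characteristic & Bound for $|\Aut(X)|$ & Maximum \\ \hline
$p\nmid d(d-1)(d-2)$ & at most the complex maximum & $n!\,d^{n-1}$ if $(n,d)\notin\mathcal{E}$ \\
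$q$ a power of $p$ & divides $B$ & $B$ \\
$p\mid q$ and $q\neq r$ & divides $B/(q/r)^{n-2}$ & not determined \\
$p\mid d-2$ and $p$ odd & at most $B\,(p^{v_p(d-2)}/q)^{n-2}$ & not determined \\
$p\mid d$ & at most $(3/4)^{n-1}q^{n^2-1}$ & not determined
\end{tabular}
\caption{Automorphism groups of smooth hypersurfaces of degree $d$ in $\PP^{n-1}$.}
\label{tab}
\end{table}

\end{document}
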